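\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\sA{{\mathcal A}}
\def\eps{\varepsilon}

\begin{document}

\title[Sharp estimates on transition densities of subordinators]
{A necessary and sufficient condition for sharp global estimates on transition densities of subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two-sided estimate on the transition density of a subordinator which is valid at all times and all points, and which has the same exponents in the upper and the lower bound. We also determine exactly the L\'evy densities for which this estimate holds. They include all doubling densities, with no restriction on the scaling indices and no Hartman--Wintner condition, as well as log-normal tails. In the case of mixed polynomial decay, this sharpens the right tail estimates of Cho and Kim and extends their range.
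\end{abstract}

\maketitle

\section{Introduction and Main results}

The transition density of a subordinator is governed by a saddle point in its left tail and, for heavy-tailed jumps, by a single jump in its far right tail. Lower tail probabilities were estimated in \cite{JP}. Two-sided density estimates were obtained in \cite{CKKW,GLT} for scaling indices in $(0,1)$; see \cite{Le} for spectrally positive processes and \cite{AST} for inverse subordinators. For larger indices, a third regime appears between the two tails. In this paper we describe the three regimes by one formula and characterize its validity.

Let $S=(S_t)_{t\ge0}$ be a subordinator without drift, whose L\'evy measure has a Borel density $\nu:(0,\infty)\to[0,\infty)$ with $0<\int_0^\infty(1\wedge s)\nu(s)ds<\infty$. Thus
$$
\E e^{-\lambda S_t}=e^{-t\phi(\lambda)},\qquad \phi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\nu(s)ds .
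$$
On $(0,\infty)$, the law of $S_t$ has the density
\begin{equation}\label{defp}
p(t,x):=\frac tx\,\E\big[(x-S_t)\nu(x-S_t);\,S_t<x\big]
\end{equation}
(see Section 2). We always use this version. It agrees with the bounded continuous version whenever there is one. Put
$$
H(\lambda):=\phi(\lambda)-\lambda\phi'(\lambda),\quad w(r):=\int_r^\infty\nu(s)ds,\quad V(r):=\int_0^rs^2\nu(s)ds,\quad K(r):=\frac{|\phi''(1/r)|}{r^2}.
$$

The closest earlier work is that of Cho and Kim \cite{CK}. Their hypotheses are built from the inequalities
\begin{equation}\label{scal}
c\,(R/r)^{1+\alpha_1}\le \nu(r)/\nu(R)\le C\,(R/r)^{1+\alpha_2},\qquad\text{where } 0<\alpha_1\le\alpha_2 .
\end{equation}

\noindent{\bf (S)} \eqref{scal} holds for $0<r\le R<R_1$, and $\nu$ is bounded on $[R_1,\infty)$.

\noindent{\bf (S-3*)} $\nu(r)\ge c\sup_{u\ge r}\nu(u)$ and $\nu(2r)\ge c\nu(r)$ for $r\ge R_1/2$.

\noindent{\bf (G)} \eqref{scal} holds for $0<r\le R<\infty$.

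\noindent{\bf (L)} \eqref{scal} holds for $R_2\le r\le R$, and $\nu(r)\ge c(r/R)^{C}\nu(R)$ for $0<r\le R<R_3$.

\noindent{\bf (E)} $\liminf_{s\to0}s\nu(s)>0$.

\smallskip
\noindent
In \cite[Theorems 1.3, 1.4 and Corollary 1.5]{CK}, $p(t,x)$ is estimated for bounded times under {\bf (S)}, for large times under {\bf (E)} and {\bf (L)}, and for all times under {\bf (G)}. Let $b(t):=\phi'(H^{-1}(1/t))$. At $x=tb(t)+y$, $y\ge0$, those estimates contain a term $\exp(-cy/\theta)$. Here $\theta$ is an implicitly defined function of $(t,y)$, and $c$ takes different values in the two bounds. So the order of $p(t,x)$ is left undetermined where that term dominates. The estimates of \cite{BKKL} for symmetric processes have the same feature.

To state our estimate, we change the space variable. The function
$$
x_t(r):=r+t\phi'(1/r)
$$
has derivative $1+tK(r)$ and maps $(0,\infty)$ onto itself. Hence, unlike the usual saddle point equation $t\phi'(\sigma)=x$, the equation $x_t(r)=x$ has a unique solution for all $t,x>0$. Let
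$$
g(u):=u^{-1/2}\exp\big(-1/(2u)\big).
$$
The estimate we study is
\begin{equation}\label{main}
p(t,x)\asymp e^{-tH(1/r)}\left(\frac{g(N)}{r}+t\nu(r)\1_{\{N\le1\}}\right),\qquad\text{where } x=x_t(r),\ \ N=tK(r).
\end{equation}
If $\nu(r)>0$, we define
$$
\ell(r):=\bigg[\log\Big(e+\frac{V(r)}{r^3\nu(r)}\Big)\bigg]^{1/2}\ge1 .
$$
Our main condition is the following.

\smallskip
\noindent{\bf (F)} $\nu$ is strictly positive and there is $A\ge1$ such that
$$
A^{-1}\nu(r)\le\nu(s)\le A\nu(r)\qquad\text{whenever }\ |\log(s/r)|\le1/\ell(r).
$$
We also use two conditions attached to a single scale $r>0$ and a constant $B\ge1$.

\smallskip
\noindent{\bf (A$_r$)} $s^3\nu(s)\le B\,V(s\wedge r)\,(1\vee (s/r))^B$ for all $s>0$.

\smallskip
\noindent{\bf (F$_r$)} $\nu(r)>0$, and
$$
\frac{\nu(s)}{\nu(r)}\le Be^{B\ell(r)|\log(s/r)|}\ \text{ for all } s>0,\qquad
\frac{\nu(s)}{\nu(r)}\ge B^{-1}e^{-B\ell(r)|\log(s/r)|}\ \text{ for } \frac r2\le s\le\frac{3r}2 .
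$$

\begin{remark}\label{r:1}
(1) Call $\nu$ \emph{doubling} if $\nu(s)\asymp\nu(r)$ for $0<r\le s\le2r$. Since $\ell\ge1$, every doubling density satisfies {\bf (F)}. Such a density need not be almost decreasing, it may have order zero, and it may even be integrable.

(2) A tail $\exp(-(\log s)^\gamma)$, $\gamma>1$, is compatible with {\bf (F)} exactly when $\gamma\le2$. See Section \ref{s:ex}.

(3) If $s^3\nu(s)\le BV(s)$ for all $s$, then $s^{-B}V(s)$ is non-increasing, so {\bf (A$_r$)} holds for every $r$. This applies to every non-increasing $\nu$, and hence whenever $\phi$ is a complete Bernstein function.
\end{remark}

\begin{thm}\label{t:1}
The estimate \eqref{main} holds for all $t>0$ and $x>0$ if and only if {\bf (F)} holds. In that case, the comparison constants depend only on $A$.
\end{thm}

The sufficiency of {\bf (F)} comes from the following local statement.

\begin{thm}\label{t:2}
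Let $t,r>0$, $x=x_t(r)$ and $N=tK(r)$, and assume {\bf (A$_r$)}. All constants below depend only on $B$.

\noindent{\rm (1)} If $N\ge1/B$, then \eqref{main} holds. If $N\ge1$, then
\begin{equation}\label{left}
p(t,x)=\frac{e^{1-tH(1/r)}}{\sqrt{2\pi t|\phi''(1/r)|}}\,\big(1+O(N^{-1/2})\big).
\end{equation}

\noindent{\rm (2)} If {\bf (F$_r$)} also holds, then \eqref{main} holds for every value of $N$. If moreover $tV(r)\le r^2$, then
\begin{equation}\label{right}
p\Big(t,\ r+t\int_0^rs\nu(s)ds\Big)\asymp e^{-tw(r)}\left(t\nu(r)+\frac1{\sqrt{tV(r)}}\exp\Big(-\frac{r^2}{2tV(r)}\Big)\right).
\end{equation}
\end{thm}

Thus, with the right centering, the exponential term in the right tail is exactly Gaussian, and the function $\theta$ is not needed. The next corollary covers the ranges of $(t,x)$ in the main theorems of \cite{CK}.

\begin{cor}\label{c:1}
{\rm (1)} If $\nu$ is doubling, then \eqref{main} holds for all $t,x>0$, and \eqref{right} holds whenever $tV(r)\le r^2$. This applies under {\bf (G)}, and under {\bf (S)} with {\bf (S-3*)}.

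\noindent{\rm (2)} Assume {\bf (S)} with $R_1<\infty$. Then \eqref{main} holds for all $t>0$ and $0<x\le x_t(R_1/2)$. For each $T>0$, it also holds for $t\le T$ and $0<x\le tb(t)+R_1/2$.

\noindent{\rm (3)} Assume {\bf (E)} and {\bf (L)}, and let $\nu$ be locally bounded on $(0,\infty)$. For each $T>0$, \eqref{main} holds for all $t\ge T$ and $x>0$.
\end{cor}

The local boundedness in (3) is not stated in \cite{CK}; it is automatic if $R_3>R_2$. On the other hand, $T$ is arbitrary in (3), even though $p(T,\cdot)$ may be unbounded. A mild continuity assumption turns \eqref{main} into an asymptotic formula.

\begin{cor}\label{c:2}
Suppose that $\nu>0$ and that $u\mapsto\log\nu(e^u)$ is uniformly continuous on $\R$. Then, uniformly in $t,r>0$ as $N=tK(r)$ tends to $0$ or to $\infty$,
$$
p(t,x_t(r))=(1+o(1))\,e^{-tH(1/r)}\left(\frac{e\,g(N)}{\sqrt{2\pi}\,r}+t\nu(r)\1_{\{N\le1\}}\right).
$$
\end{cor}

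The sum of a Gaussian term and a one-jump term is familiar from limit theorems for random walks attracted to the normal law; see \cite{Na,Ro} and, for local versions, \cite{Mo,BBY}. Those results assume a form of regular variation of the tail, whereas our estimates are not asymptotic and need no domain of attraction. From that literature we borrow the method of truncating, tilting and counting the large jumps. Condition {\bf (F)} is a relative of the insensitivity condition of \cite{DDS}, which is used for L\'evy processes in \cite{WX} at distances of order at least $t$ from the mean. For isotropic unimodal processes, an equivalence between scaling and heat kernel bounds was proved in \cite{BGR}.

Two points need new arguments. First, without {\bf (E)} the characteristic function of $S_t$ may fail to be integrable at every time. We therefore invert only the part of the law that contains two jumps above a suitable level, and we bound the rest according to the size of its largest jump. Second, to prove the necessity of {\bf (F)}, we compare $p$ along the lines $t\mapsto x_t(r)$ for different $r$ by a first passage argument.

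\medskip
{\bf Notations}: The letters $c,C$ stand for positive constants that may vary between occurrences. In each statement they depend only on the constants in its hypotheses, and so do $\asymp$, $O(\cdot)$ and $o(\cdot)$. We write $f_1\asymp f_2$ if $cf_2\le f_1\le Cf_2$. Densities are extended by zero to $(-\infty,0]$, and $\int f\mu$ means $\int_0^\infty f(s)\mu(s)ds$.

\section{Auxiliary identities and basic estimates}

\subsection{Consequences of (F)}
When $V>0$, we put
$$
\omega(r):=\frac{r^3\nu(r)}{V(r)},\qquad\text{so that}\qquad \log\frac{V(R)}{V(r)}=\int_r^R\omega(s)\frac{ds}s,\qquad \ell(r)^2=\log\Big(e+\frac1{\omega(r)}\Big).
$$

\begin{lemma}\label{l:F}
Condition {\bf (F)} implies {\bf (A$_r$)} and {\bf (F$_r$)} for all $r>0$, with $B$ depending only on $A$.
\end{lemma}
\begin{proof}
If $\omega(r)\ge1$, then $\ell(r)<1/\log2$, so $V(r)\ge A^{-1}\nu(r)\int_{r/2}^rs^2ds$. Hence $\omega\le4A$ everywhere, and {\bf (A$_r$)} follows from Remark \ref{r:1}(3). Also, if $|\log(s/r)|\le1/\ell(r)$, then
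$$
|\ell(s)^2-\ell(r)^2|\le|\log(\omega(s)/\omega(r))|\le C_0:=\log A+3+4A .
$$
Now let $s,r$ be arbitrary, $\ell=\ell(r)$ and $u=|\log(s/r)|$. Move from $r$ towards $s$ by steps of logarithmic length $(\ell^2+jC_0)^{-1/2}$, $j=0,1,\dots$, the last step being shorter if necessary. By induction, {\bf (F)} applies to each step. We reach $s$ within $n$ steps if $n\ge2\ell u+4C_0u^2$. This gives both bounds in {\bf (F$_r$)} when $u\le\ell$. If $u>\ell$, then $\omega(s)\le4A\le4Ae^{\ell^2}\omega(r)\le4Ae^{\ell u}\omega(r)$, and so $\nu(s)/\nu(r)\le4Ae^{(\ell+4A+3)u}$.
\end{proof}

\subsection{Identities for densities}
By a L\'evy density we mean a Borel function $\mu:(0,\infty)\to[0,\infty)$ with $\int(1\wedge s)\mu<\infty$. Let $P_\mu$ be the law with Laplace transform $\exp(-\int(1-e^{-\lambda s})\mu)$, and let $a_\mu:=P_\mu(\{0\})=\exp(-\int\mu)$. Define
$$
q_\mu(x):=\frac1x\int(x-z)\mu(x-z)P_\mu(dz)\in[0,\infty],\qquad x>0 .
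$$
Differentiating the Laplace transform gives the classical identity $xP_\mu(dx)=xq_\mu(x)dx$ (see \cite{SvH}). So $P_\mu=a_\mu\delta_0+q_\mu(x)dx$, and $p(t,\cdot)=q_{t\nu}$ is the function in \eqref{defp}. We write $\mu^{\le u}:=\mu\1_{(0,u]}$, $\mu^{>u}:=\mu\1_{(u,\infty)}$ and
$$
m(u):=\int s\mu^{\le u},\qquad v(u):=\int s^2\mu^{\le u},\qquad W(u):=\int\mu^{>u}.
$$
Then $m:=m(\infty)$ and $N:=v(\infty)$ are the mean and the variance of $P_\mu$. The \emph{rescaling of $\mu$ by $u$} is $\bar\mu(s):=u\mu(us)$. It satisfies $q_\mu(x)=u^{-1}q_{\bar\mu}(x/u)$.

The following relations hold at \emph{every} $x>0$. First,
\begin{equation}\label{conv}
q_{\mu_1+\mu_2}=q_{\mu_1}*P_{\mu_2}+a_{\mu_1}q_{\mu_2}.
\end{equation}
Indeed, the contribution of $\mu_1$ to the integral defining $xq_{\mu_1+\mu_2}(x)$ is $a_{\mu_2}xq_{\mu_1}(x)+\int(x-z)q_{\mu_1}(x-z)q_{\mu_2}(z)dz$. Adding the symmetric contribution of $\mu_2$ gives \eqref{conv}. Next, since $x\mu^{*n}(x)=n((s\mu)*\mu^{*(n-1)})(x)$,
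\begin{equation}\label{cp}
q_\mu=a_\mu\sum_{n\ge1}\frac{\mu^{*n}}{n!}\le\sup\mu\qquad\text{if }\int\mu<\infty .
\end{equation}
Consequently, for $\rho>0$,
\begin{equation}\label{split}
q_\mu=h_{\mu,\rho}+e^{-W(\rho)}q_{\mu^{\le\rho}},\qquad\text{where }\ h_{\mu,\rho}:=q_{\mu^{>\rho}}*P_{\mu^{\le\rho}}\le\sup\mu^{>\rho}.
\end{equation}

Let $\mu$ have bounded support, let $\lambda\in\R$, and put $\kappa(\lambda):=\int(e^{\lambda s}-1-\lambda s)\mu$. Since $P_{e^{\lambda s}\mu}(dz)=e^{\lambda(z-m)-\kappa(\lambda)}P_\mu(dz)$, we have
\begin{equation}\label{tilt}
q_\mu(x)=e^{-\lambda(x-m)+\kappa(\lambda)}q_{e^{\lambda s}\mu}(x).
\end{equation}
The same relation links $h_{\mu,\rho}$ and $h_{e^{\lambda s}\mu,\rho}$. Note that $\kappa(\lambda)\le\lambda^2N$ if $|\lambda|s\le1$ on the support of $\mu$. Finally, if $1+\lambda s\ge0$ on the support of $\mu$, then \eqref{conv} gives $q_{e^{\lambda s}\mu}\ge e^{-\kappa(\lambda)}q_{(1+\lambda s)\mu}$. Therefore
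\begin{equation}\label{lin}
q_\mu(x)\ge e^{-\lambda(x-m)}q_{(1+\lambda s)\mu}(x).
\end{equation}

\subsection{Smoothing by two jumps}
The low frequencies in the next lemma are treated in the standard way, as in \cite{GLT,CK}.

\begin{lemma}\label{l:fourier}
Let $1\le N<\infty$, $0<\rho\le1/2$, $M:=\int_\rho^{2\rho}\mu(s)ds$ and $D\ge1$. Assume that
\begin{equation}\label{hyp}
\begin{gathered}
\int s^3\mu\le DN,\qquad v(s)\ge\frac{sN}D\ \text{ on }[2\rho,1],\qquad M\ge\frac N{D\rho},\\
\mu\le DM/\rho\ \text{ on }(\rho,2\rho],\qquad \mu\le DN/\rho^3\ \text{ on }(\rho,\infty).
\end{gathered}
\end{equation}
Then $\ \sup_{x>0}\big|h_{\mu,\rho}(x)-(2\pi N)^{-1/2}e^{-(x-m)^2/(2N)}\big|\le C/N$.
\end{lemma}
\begin{proof}
Put $f=\mu^{>\rho}$, $P=P_{\mu^{\le\rho}}$, $W=W(\rho)$ and $Q=N/\rho$. Then $Q/D\le M\le W\le N/\rho^2$. Since $Q\ge N$, errors of size $CQ^5e^{-cQ}$ are admissible. By \eqref{cp},
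$$
h_{\mu,\rho}=e^{-W}f*P+h,\qquad h:=e^{-W}\sum_{n\ge2}\frac{f^{*n}}{n!}*P .
$$
The first term is at most $e^{-W}DN/\rho^3$, which is admissible. Since $f$ is bounded and integrable, $h$ is continuous and integrable, with Fourier transform $\hat h=e^{-W}(e^{\hat f}-1-\hat f)\hat P$. So it suffices to prove that $\int_\R|\hat h(\xi)-e^{im\xi-N\xi^2/2}|d\xi\le C/N$.

Let $\Psi(\xi)=\int(1-e^{i\xi s})\mu$. Then $|\hat h-e^{-\Psi}|\le(1+W)e^{-W}$, so on $\{|\xi|\le1/(2\rho)\}$ we may replace $\hat h$ by $e^{-\Psi}$. For $|\xi|\le1$,
$$
\mathrm{Re}\,\Psi(\xi)\ge\xi^2v(1)/3\ge cN\xi^2,\qquad |\Psi(\xi)+im\xi-N\xi^2/2|\le DN|\xi|^3 .
$$
Hence this range contributes at most $\int_\R DN|\xi|^3e^{-cN\xi^2}d\xi\le C/N$. For $1\le|\xi|\le1/(2\rho)$, we have $\mathrm{Re}\,\Psi(\xi)\ge\xi^2v(1/|\xi|)/3\ge cN|\xi|$. So the integral of $|e^{-\Psi}|$ over this range is at most $C/N$, as is that of $e^{-N\xi^2/2}$ over $\{|\xi|\ge1\}$.

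Finally, let $|\xi|>1/(2\rho)$. For $\eta\in(0,1)$, the set $\{s\in(\rho,2\rho]:1-\cos\xi s<\eta\}$ has Lebesgue measure at most $C\sqrt\eta\,\rho$. For small $\eta=\eta(D)$, the integral of $\mu$ over this set is therefore at most $M/2$, and so $\mathrm{Re}\,\hat f(\xi)\le W-\eta M/2$. Since $|e^z-1-z|\le|z|^2(1\vee e^{\mathrm{Re}\,z})$, we get $|\hat h(\xi)|\le e^{-\eta M/2}|\hat f(\xi)|^2$. By Plancherel's theorem, $\int_\R|\hat f|^2\le2\pi WDN/\rho^3\le CQ^5$. So this range is also admissible.
\end{proof}

For $B\ge3$, let $\sA(B)$ be the class of L\'evy densities $\mu$, not a.e.\ zero, such that
$$
s^3\mu(s)\le B\,v(s\wedge1)\,e^{-s/2}\qquad\text{for all } s>0 .
$$
Every $\mu\in\sA(B)$ satisfies $N\asymp v(1)$, $\int s^3\mu\le CN$ and
\begin{equation}\label{weak}
s^3\mu(s)\le Bv(s)\qquad\text{for all } s>0.
\end{equation}
Under \eqref{weak}, the function $s^{-B}v(s)$ is non-increasing. The following fact is immediate from the definitions.

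\smallskip
\noindent$(*)$ \emph{Let $\mu$ be not a.e.\ zero and satisfy \eqref{weak}. If $u>0$ and $1/3\le f\le3$ on $(0,u]$, then the rescaling of $f\mu^{\le u}$ by $u$ belongs to $\sA(15B)$.}

\begin{lemma}\label{l:cut}
If $\mu\in\sA(B)$ and $N\ge1$, then there is $\rho\in(0,1/2]$ such that $v(\rho)\le v(1)/16$ and \eqref{hyp} holds with $D=D(B)$.
\end{lemma}
\begin{proof}
Since $v(s)/s\le m(s)\to0$ as $s\to0$, there is a largest $\rho\in(0,1)$ with $v(\rho)=2^{-B}\rho v(1)$. Then $v(s)\ge2^{-B}sv(1)$ on $[\rho,1]$. From $v(\rho)\ge\rho^Bv(1)$ we get $\rho\le1/2$. Hence $v(\rho)\le v(1)/16$ and $v(2\rho)\ge2v(\rho)$, so that
$$
4\rho^2M\ge v(2\rho)-v(\rho)\ge v(2\rho)/2\ge2^{-B}\rho v(1).
$$
This gives $M\ge cN/\rho$. With \eqref{weak}, it also gives $\mu\le Bv(2\rho)/\rho^3\le8BM/\rho$ on $(\rho,2\rho]$. The last bound in \eqref{hyp} follows from \eqref{weak}.
\end{proof}

\subsection{An upper bound to the right of the mean}
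The function $q_\mu$ may be unbounded near zero, but it is controlled beyond the mean.

\begin{lemma}\label{l:off}
Let $\mu$ have bounded support and satisfy \eqref{weak}. Then $q_\mu(x)\le C/(x-m)$ for all $x>m$, with $C=C(B)$.
\end{lemma}
\begin{proof}
We may assume that $\mu$ is not a.e.\ zero. Choose $r_0$ with $\mu=\mu^{\le r_0}$. Given $r_j$, put
$$
a_j:=r_j\vee\sqrt{v(r_j)},\qquad \mu_j:=e^{s/a_j}\mu^{\le r_j}.
$$
We choose $r_{j+1}\le r_j/2$ so that
\begin{equation}\label{block}
h_{\mu_j,r_{j+1}}\le C/a_j .
\end{equation}

(Case 1): $v(r_j)\le r_j^2$. Take $r_{j+1}=r_j/2$. By \eqref{split} and \eqref{weak}, $h_{\mu_j,r_{j+1}}\le8eB/r_j=8eB/a_j$.

(Case 2): $v(r_j)>r_j^2$. By $(*)$, the rescaling of $\mu_j$ by $r_j$ lies in $\sA(15B)$. Its variance is at least $a_j^2/r_j^2>1$. Take $r_{j+1}=\rho r_j$, where $\rho$ is given by Lemma \ref{l:cut} for this rescaling. Then \eqref{block} follows from Lemma \ref{l:fourier}. Moreover $v(r_{j+1})\le ev(r_j)/16$, so $a_{j+1}\le a_j/2$.

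The sequence $a_j$ is non-increasing, and $a_{j+1}=a_j/2$ if both $j$ and $j+1$ fall under Case 1. Thus $a_{j+2}\le a_j/2$ for all $j$. Let $h_j:=h_{\mu^{\le r_j},r_{j+1}}$. By \eqref{tilt} with $\lambda=1/a_j$ and \eqref{block}, for $x>m$,
$$
\sum_jh_j(x)\le C\sum_ja_j^{-1}e^{-(x-m)/a_j}\le\frac C{x-m}.
$$
Iterating \eqref{split}, we get
$$
q_\mu=\sum_{j<J}e^{-W(r_j)}h_j+G_J,\qquad G_J:=e^{-W(r_J)}q_{\mu^{\le r_J}}\le q_\mu .
$$
By Markov's inequality, $\int_m^\infty G_J(x)dx\le m(r_J)/m\to0$. So the claim holds for a.e.\ $x>m$. Now fix any $x>m$. For $r_J<(x-m)/2$, the definition of $q$ and the a.e.\ bound give
$$
xG_J(x)=\int_0^{r_J}s\mu(s)G_J(x-s)ds\le\frac{C\,m(r_J)}{x-m}\longrightarrow0\qquad\text{as } J\to\infty .
$$
Hence the claim holds at $x$.
\end{proof}

\section{Estimates on the transition density}

For $t,r>0$, let
$$
\mu_{t,r}(s):=tr\nu(rs)e^{-s}.
$$
The corresponding law has mean $m=t\phi'(1/r)/r$ and variance $N=tK(r)$. Rescaling and tilting as in Section 2, we get
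\begin{equation}\label{red}
p(t,x)=r^{-1}e^{x/r-t\phi(1/r)}q_{\mu_{t,r}}(x/r),\qquad p(t,x_t(r))=r^{-1}e^{1-tH(1/r)}q_{\mu_{t,r}}(m+1).
\end{equation}
So, for $\mu=\mu_{t,r}$, the estimate \eqref{main} is equivalent to
\begin{equation}\label{norm}
q_\mu(m+1)\asymp g(N)+\mu(1)\1_{\{N\le1\}}.
\end{equation}
We treat large, moderate and small values of $N$ in turn.

\subsection{Estimates on the left tail}

\begin{prop}\label{p:left}
If $\mu\in\sA(B)$, $N\ge1$ and $z\ge0$, then
$$
\big|q_\mu(m+z)-(2\pi N)^{-1/2}e^{-z^2/(2N)}\big|\le C/N .
$$
\end{prop}
\begin{proof}
Use \eqref{split} with $\rho$ from Lemma \ref{l:cut}. Lemma \ref{l:fourier} applies to the first term. Since $m+z-m(\rho)\ge\rho M\ge N/D$, the second term is at most $C/N$ by Lemma \ref{l:off}.
\end{proof}

\subsection{Estimates in the central range}

\begin{prop}\label{p:mid}
Let $R\ge1$. If $\mu\in\sA(B)$, $R^{-1}\le N\le R$ and $1\le d\le1+2N$, then $q_\mu(m(1)+d)\asymp1$, with constants depending only on $B$ and $R$.
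\end{prop}
\begin{proof}
Let $x=m(1)+d$. By \eqref{split} with $\rho=1$ and Lemma \ref{l:off}, $q_\mu(x)\le BN+C/d\le C$.

For the lower bound, let $u_0=u_0(B,R)\in(0,1)$ be small enough for the requirements below, and put $u_j=2^{-j}u_0$. Since $v(u_0)\ge u_0^Bv(1)\ge c$ and $3/4>2^{-1/2}$, there is $J=J(B,R)$ with $(3/4)^Jv(u_0)\ge\sqrt{u_J}$. Hence one of the following two cases occurs. In both, $u$ and $v(u)$ are bounded below in terms of $B$ and $R$.

(Case 1): $v(u)\ge\sqrt u$ for $u=u_J$. Let $|z|\le C_0:=1+2R+2\sqrt R$ and $\lambda=z/v(u)$. Then $|\lambda|u\le C_0\sqrt{u_0}\le1/2$. The law associated with $\mu':=(1+\lambda s)\mu^{\le u}$ has mean $m(u)+z$ and variance at most $2R$. By $(*)$, the rescaling of $\mu'$ by $u$ lies in $\sA(15B)$, and its variance is at least $u_0^{-3/2}/2$. For small $u_0$, Proposition \ref{p:left} therefore gives $q_{\mu'}(m(u)+z)\ge c$. By \eqref{lin},
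$$
q_{\mu^{\le u}}(m(u)+z)\ge ce^{-z^2/v(u)}\ge c\qquad\text{for } |z|\le C_0 .
$$
Let $X$ have law $P_{\mu^{>u}}$. Since $|x-m|\le1+2R$, Chebyshev's inequality gives $|x-X-m(u)|\le C_0$ with probability at least $3/4$. So $q_\mu(x)\ge c$ by \eqref{conv}.

(Case 2): $v(u/2)\le3v(u)/4$ for some $u=u_j$ with $j<J$. Let $z=x-m(u)$, so that $1\le z\le1+2R+R/u$. Put $\lambda=z/v(u)$ and $\mu'=(1+\lambda s)\mu^{\le u}$. Then $P_{\mu'}$ has mean $x$. Let $\bar\mu$ be the rescaling of $\mu'$ by $u$, and let
$$
Q:=(1+\lambda u)v(u)/u^2\ge z/u\ge1/u_0 .
$$
By the assumption of this case and \eqref{weak},
$$
Q/8\le\int_{1/2}^1s^2\bar\mu(s)ds\le\int s^2\bar\mu\le Q,\qquad \bar\mu\le8BQ\ \text{ on }(1/2,1].
$$
So $\bar\mu$ satisfies \eqref{hyp} with $\rho=1/2$ and $D=64B$. For small $u_0$, Lemma \ref{l:fourier} and \eqref{split} give $q_{\mu'}(x)\ge c(u^2Q)^{-1/2}=c(v(u)+uz)^{-1/2}\ge c$. By \eqref{split} and \eqref{lin}, we conclude that $q_\mu(x)\ge e^{-R/u^2-z^2/v(u)}q_{\mu'}(x)\ge c$.
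\end{proof}

\subsection{Estimates on the right tail}

\begin{prop}\label{p:right}
For each $B\ge3$, there is $\eps_0\in(0,1)$ with the following property. Let $\mu\in\sA(B)$, $N\le1$, $0<\eps:=\mu(1)\le\eps_0$ and $\Lambda:=\log(1/\eps)$. Assume that
\begin{equation}\label{flat}
\mu(s)\le B\eps e^{B\sqrt\Lambda|\log s|-s}\ \text{ for } s>0,\qquad \mu(s)\ge B^{-1}\eps e^{-B\sqrt\Lambda|\log s|}\ \text{ for } \tfrac12\le s\le\tfrac32 .
\end{equation}
Then, for $1\le d\le1+2N$ and $N':=\int s^2e^s\mu^{\le1}$,
$$
q_\mu(m(1)+d)\asymp g(N)+\eps\asymp g(N')+\eps .
$$
\end{prop}
\begin{proof}
Throughout, $o(1)$ refers to $\eps\to0$. Let $x=m(1)+d$ and $\delta=\Lambda^{-3}$. By \eqref{flat},
\begin{equation}\label{big}
\mu^{>\delta}(s)\le\eps_1e^{-s/2},\qquad\text{where }\ \eps_1:=\eps e^{C\sqrt\Lambda\log\Lambda}=\eps^{1-o(1)} .
\end{equation}
Hence $W(\delta)=O(\eps_1)$, $v(\delta)=N+O(\eps_1)$ and $1\le d':=x-m(\delta)=d+O(\eps_1)$. Let $Z+m(\delta)$ have law $P_{\mu^{\le\delta}}$. In \eqref{split} and \eqref{cp}, the terms with at least two jumps larger than $\delta$ contribute $O(\eps_1^2)=o(\eps)$. Thus
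\begin{equation}\label{dec}
q_\mu(x)=(1+o(1))(I_0+I_1)+o(\eps),\qquad I_0:=q_{\mu^{\le\delta}}(x),\quad I_1:=\E\,\mu^{>\delta}(d'-Z).
\end{equation}
Below, $\kappa(\lambda)=\log\E e^{\lambda Z}$. We will use that $g(u)\le Ce^{-1/(4u)}$ for all $u>0$.

\smallskip
\noindent\emph{Step 1.} We show that
\begin{equation}\label{I0}
I_0=(1+o(1))(2\pi N)^{-1/2}e^{-d^2/(2N)}+o(\eps).
\end{equation}
Suppose that $N\ge1/(8\Lambda)$. Choose $\lambda>0$ with $\int s(e^{\lambda s}-1)\mu^{\le\delta}=d'$. Then $\lambda\le d'/v(\delta)\le C\Lambda$, so $\lambda\delta=O(\Lambda^{-2})$. It follows that
$$
d'=\lambda v(\delta)(1+O(\Lambda^{-2})),\qquad \kappa(\lambda)=\tfrac12\lambda^2v(\delta)(1+O(\Lambda^{-2})).
$$
Therefore $-\lambda d'+\kappa(\lambda)=-d^2/(2N)+o(1)$. The law associated with $e^{\lambda s}\mu^{\le\delta}$ has mean $x$ and variance $(1+o(1))N$, and $N/\delta^2\to\infty$. By $(*)$ and Proposition \ref{p:left}, its density at $x$ is $(1+o(1))(2\pi N)^{-1/2}$. So \eqref{tilt} gives \eqref{I0}.

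Suppose that $N<1/(8\Lambda)$, and take $\lambda=2\Lambda$. The mean associated with $e^{\lambda s}\mu^{\le\delta}$ is at most $m(\delta)+2\lambda N\le x-1/2$. By \eqref{tilt} and Lemma \ref{l:off}, $I_0\le Ce^{-\lambda+\lambda^2N}\le C\eps^{3/2}$. Since also $g(N)\le C\eps^2$, \eqref{I0} holds again.

As $0\le d^2-1\le8N$, the main term in \eqref{I0} is comparable to $g(N)$.

\smallskip
\noindent\emph{Step 2.} If $N>1/\Lambda$, then $g(N)\ge\eps^{1/2}$, and \eqref{big} gives $I_1+\eps=o(g(N))$.

Now let $N\le1/\Lambda$, and put $U=d'-1-Z$. We have $d'-1=O(1/\Lambda)$, and $\kappa(\lambda)\le\lambda^2/\Lambda$ for $|\lambda|\le1/\delta$. Taking $\lambda=\pm\Lambda/8$, then $\lambda=\pm4B\sqrt\Lambda$, and finally using Chebyshev's inequality, we obtain
\begin{equation}\label{U}
\P(|U|>1/2)\le2\eps^{1/64},\qquad \E e^{4B\sqrt\Lambda|U|}\le C,\qquad \P(\sqrt\Lambda|U|\le3)\ge3/4 .
\end{equation}
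The first of these bounds and \eqref{big} yield
\begin{equation}\label{I1}
I_1=\E\big[\mu(1+U);\,|U|\le1/2\big]+o(\eps).
\end{equation}
On $\{|U|\le1/2\}$, \eqref{flat} shows that $\mu(1+U)/\eps$ lies between $B^{-1}e^{-2B\sqrt\Lambda|U|}$ and $Be^{2B\sqrt\Lambda|U|}$. So $I_1\asymp\eps$ by \eqref{U}. Together with \eqref{dec} and Step 1, this proves the first comparison.

\smallskip
\noindent\emph{Step 3.} By \eqref{big}, $|N'-N|\le2\delta N+C\eps_1$. If $N\ge1/(16\Lambda)$, this gives $g(N')=(1+o(1))g(N)$. Otherwise $N'\le eN\le1/(4\Lambda)$, and both $g(N)$ and $g(N')$ are at most $C\eps$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:2} and Corollaries \ref{c:1} and \ref{c:2}}

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $\mu=\mu_{t,r}$ and $\eps=\mu(1)$. For $s\le1$, we have $v(s)\ge e^{-1}tr^{-2}V(rs)$. So {\bf (A$_r$)} gives $\mu\in\sA(B')$ with $B'=B'(B)$. In particular, $\eps\le B'N$. Note that
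$$
m+1=m(1)+d,\qquad\text{where }\ d=1+\int s\mu^{>1}\in[1,1+N].
$$

(1) Proposition \ref{p:left} with $z=1$ and \eqref{red} give \eqref{left}, and hence \eqref{norm} for large $N$. For the remaining $N\ge1/B$, both sides of \eqref{norm} are comparable to $1$ by Proposition \ref{p:mid}.

(2) Here $N'=tV(r)/r^2\le eN$ and $tr\nu(r)=e\eps$. So if $N\le1$ and $\eps$ is small, then $\ell(r)^2\le\log(e+1/\eps)\le2\log(1/\eps)$. In this case {\bf (F$_r$)} gives \eqref{flat} with a larger constant, and Proposition \ref{p:right} applies. In all other cases $N\ge c$, since $\eps\le B'N$. This proves \eqref{norm}.

Now let $N'\le1$, so that $N\asymp N'$ is bounded, and let $\tilde x=r+t\int_0^rs\nu(s)ds$. Then
\begin{gather*}
\tilde x/r=m(1)+\tilde d,\qquad \tilde d=1+\int s(e^s-1)\mu^{\le1}\in[1,1+2N],\\
\tilde x/r-t\phi(1/r)+tw(r)=1+\int(se^s-e^s+1)\mu^{\le1}+\int\mu^{>1}=1+O(N).
\end{gather*}
In the two cases just described, Propositions \ref{p:right} and \ref{p:mid}, respectively, give $q_\mu(\tilde x/r)\asymp g(N')+\eps$. So \eqref{right} follows from \eqref{red}.
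\end{proof}

By Lemma \ref{l:F}, this also proves the sufficiency of {\bf (F)} in Theorem \ref{t:1}.

\begin{proof}[Proof of Corollary \ref{c:1}]
(1) This follows from Remark \ref{r:1}(1), Lemma \ref{l:F} and Theorem \ref{t:2}.

(2) By {\bf (S)}, $\nu$ is bounded below on $(0,R_1/2]$ and bounded above on $[R_1/2,\infty)$. Hence, for $r\le R_1/2$,
$$
r^3\nu(r)\le CV(r),\qquad \nu(s)\le C\nu(r)(1\vee(r/s))^{1+\alpha_2}\ \text{ for all } s>0,
$$
and $\nu\asymp\nu(r)$ on $[r/2,3r/2]$. So {\bf (A$_r$)} and {\bf (F$_r$)} hold uniformly for $r\le R_1/2$, and Theorem \ref{t:2}(2) gives the first claim.

Next, let $t\le T$, $r>R_1/2$ and $x_t(r)\le tb(t)+R_1/2$. Then $\phi'(1/r)<b(t)$, that is, $tH(1/r)>1$. Thus $t\ge1/H(2/R_1)$ and $r\le1/H^{-1}(1/T)$. In this range $N\ge c$, and {\bf (A$_r$)} holds uniformly because $\nu$ is bounded on $[R_1/2,\infty)$. So Theorem \ref{t:2}(1) applies.

(3) Condition {\bf (L)} gives $s^3\nu(s)\le CV(s)$ for $s<R_3$ and for $s\ge2R_2$. Local boundedness extends this to all $s$, so {\bf (A$_r$)} holds uniformly in $r$. If $r\le2R_2$, then {\bf (E)} gives $N\ge TV(r)/(er^2)\ge c$, and Theorem \ref{t:2}(1) applies. If $r>2R_2$, then the bounds in {\bf (F$_r$)} follow from \eqref{scal} for $s\ge R_2$. For $s<R_2$, we have $\nu(s)\le CV(R_2)s^{-3}\le C\nu(r)(r/s)^{4+\alpha_2}$. So Theorem \ref{t:2}(2) applies.
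\end{proof}

\begin{proof}[Proof of Corollary \ref{c:2}]
The density $\nu$ is doubling, so the case $N\to\infty$ follows from \eqref{left}. If $N\to0$, then $\eps=\mu_{t,r}(1)\to0$, and we use the proof of Proposition \ref{p:right} with $d=1+\int s\mu^{>1}=1+O(\eps_1)$. For this $d$, Step 1 gives $I_0=(1+o(1))(2\pi)^{-1/2}g(N)+o(\eps)$. If $N>1/\Lambda$, then $I_1$ and $\eps$ are negligible. If $N\le1/\Lambda$, then $U\to0$ in probability. By uniform continuity, $\eps^{-1}\mu(1+U)\1_{\{|U|\le1/2\}}\to1$ in probability, and this variable is bounded in $L^2$ by \eqref{U}. So \eqref{I1} gives $I_1=(1+o(1))\eps$. We conclude by \eqref{dec} and \eqref{red}.
\end{proof}

\section{Necessity of the condition (F)}

In this section, we assume only that \eqref{main} holds for all $t,x>0$. Constants depend only on the comparison constants there, and numbered constants keep their values throughout the section.

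Rescaling $\nu$ by $r$ preserves \eqref{main} with the same constants, and it replaces $K$ and $\omega$ by $K(r\,\cdot)$ and $\omega(r\,\cdot)$. So each assertion about a scale $r$ needs to be proved only for $r=1$. Write $\mu_t:=\mu_{t,1}$ and $q_t:=q_{\mu_t}$, and let $N:=tK(1)$. By \eqref{red},
\begin{equation}\label{qt}
q_t(x_t(s))=e^{tH(1)-y}\,p(t,x_t(s)),\qquad y:=x_t(s)-t\phi'(1)=s+t\int_1^sK(u)du .
\end{equation}

\subsection{Doubling of the variance}

\begin{lemma}\label{l:doub}
For all $r>0$, $K(2r)\le CK(r)$ and $V(r)\asymp r^2K(r)$.
\end{lemma}
\begin{proof}
The function $F(r):=r^2K(r)=\int s^2e^{-s/r}\nu$ is positive and increasing. Let
$$
E_t:=\{s\in[2,4]:\ 1/2\le tK(s)\le1\}.
$$
This set is empty for $t>4/K(2)$. For $s\in E_t$, the number $y$ in \eqref{qt} satisfies $2\le y\le4+tF(s)\le20$, and $H(1/s)\le H(1)$. So \eqref{main} gives $q_t(x_t(s))\ge c$. Since $x_t'\ge1$, Chebyshev's inequality yields
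$$
c|E_t|\le P_{\mu_t}\big([t\phi'(1)+2,\infty)\big)\le tK(1)/4 .
$$
Integrate this with respect to $dt/t$ over $(0,4/K(2)]$. By Fubini's theorem, we get $2c\log2\le K(1)/K(2)$, which is the first claim.

The second claim follows from the first, as in \cite{GLT}. Indeed, $V\le eF$. For a large constant $a$, we have $F(r)\le V(ar)+e^{-a/2}F(2r)\le V(ar)+F(r)/2$. Hence $F(ar)\le CF(r)\le CV(ar)$.
\end{proof}

In particular, $V>0$, so $\omega$ is defined. Let $N\le1$ and $s\in[1/2,2]$. By Lemma \ref{l:doub}, $tK(s)\asymp N$ and $t\nu(s)\asymp N\omega(s)$. Also $t|H(1)-H(1/s)|=t|\int_1^sK(u)u^{-1}du|\le C$. So \eqref{main} and \eqref{qt} give
\begin{gather}
|x_t(s)-x_t(1)|\le C_1|s-1|,\qquad q_t(x_t(s))\le CN\big(\omega(s)+e^{-c_1/N}\big),\label{up}\\
q_t(x_t(1))\ge cN\omega(1).\label{low}
\end{gather}

\subsection{Comparison with smaller scales}

\begin{lemma}\label{l:creep}
There are $C_2,C_3\ge1$ with the following property. If $N\le1$, $0<z\le1/2$ and
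\begin{equation}\label{spread}
\int_0^\infty\Big(\frac uz\wedge\frac{u^2}{z^2}\Big)\mu_t(u)du\ge C_2,
\end{equation}
then $\omega(1)\le C_3\big(\omega(s)+e^{-c_1/N}\big)$ for all $s\in[1-z,1]$.
\end{lemma}
\begin{proof}
Let $X$ be the driftless subordinator with L\'evy density $e^{-u}\nu(u)$, so that $X_t$ has law $P_{\mu_t}$. Put $x=x_t(s)$ and $a=x_t(1)-x\in[0,C_1z]$. Define
$$
Y_u:=u\phi'(1)-X_u,\qquad \tau:=\inf\{u\ge0:Y_u\ge a\}.
$$
The process $Y$ has no upward jumps. So on $\{\tau<t\}$ we have $Y_\tau=a$, which means that $x-X_\tau=x_{t-\tau}(1)$.

Let $\psi:=\int_0^\infty(e^{-u/z}-1+u/z)\mu_t(u)du$. By \eqref{spread}, $\psi\ge C_2/3$. Stopping the martingale $\exp(Y_u/z-u\psi/t)$ at $\tau\wedge(t/2)$ gives
$$
1\le e^{C_1}\big(\P(\tau\le t/2)+e^{-\psi/2}\big).
$$
With $C_2:=6(C_1+1)$, we get $\P(\tau\le t/2)\ge c$.

By definition, $xq_t(x)/t=\E f(x-X_t)$, where $f(u)=ue^{-u}\nu(u)$. The strong Markov property therefore gives
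$$
\frac{xq_t(x)}t\ge\E\left[\frac{x_{t-\tau}(1)\,q_{t-\tau}(x_{t-\tau}(1))}{t-\tau};\ \tau\le\frac t2\right]\ge c\,xK(1)\omega(1).
$$
In the last step we used \eqref{low} at time $t-\tau$, and the bound $x_{t-\tau}(1)\ge x_t(1)/2\ge x/2$. So $q_t(x)\ge cN\omega(1)$, and the claim follows from \eqref{up}.
\end{proof}

Fix $c_2\in(0,1]$ such that
\begin{equation}\label{c2}
2C_3e^{-c_1/N}\le e^{-2L}\qquad\text{whenever } N=c_2/L \text{ and } L\ge1 .
\end{equation}

\begin{lemma}\label{l:down}
The function $\omega$ is bounded. If $L\ge1$ and $\omega(r)\ge e^{-L}$, then $\omega\ge e^{-CL}$ on $[r/4,r]$.
\end{lemma}
\begin{proof}
Choose $t$ so that $N=c_2/L$. By Lemma \ref{l:doub}, the integral in \eqref{spread} is at least $tV(1)/(ez)\ge cN/z$. So \eqref{spread} holds for $z=c_3/L$, where $c_3$ is a small constant. With $C_4:=\log(2C_3)$, Lemma \ref{l:creep}, \eqref{c2} and rescaling show that
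\begin{equation}\label{step}
\omega(r)\ge e^{-L}\quad\Longrightarrow\quad \omega\ge e^{-C_4}\omega(r)\ \text{ on }[(1-c_3/L)r,\,r].
\end{equation}
If $\omega(r)\ge1$, then \eqref{step} with $L=1$ and Lemma \ref{l:doub} give
$$
c\,\omega(r)\le\int_{r/2}^r\omega(s)\frac{ds}s=\log\frac{V(r)}{V(r/2)}\le C .
$$
For the second claim, apply \eqref{step} successively with $L+jC_4$, $j=0,1,\dots$, in place of $L$. Since $\sum_{j<n}c_3/(L+jC_4)\ge(c_3/C_4)\log(1+nC_4/L)$, the interval $[r/4,r]$ is covered after at most $CL$ steps.
\end{proof}

\subsection{Comparison with larger scales}

\begin{lemma}\label{l:upw}
There is $k_0\ge3$ with the following property. If $k\ge k_0$ and $\omega(\rho)\ge1/k$ for some $\rho\in[k^{-3/2}r,r]$, then $\omega(r)>2e^{-k^2}$. In particular, $\nu$ is strictly positive.
\end{lemma}
\begin{proof}
Let $r=1$, and choose $t$ so that $N=c_2/k^2$. By Lemma \ref{l:down}, $\omega\ge k^{-C}$ on $[\rho/4,\rho]$. By Lemma \ref{l:doub}, $tV(s)\ge cNs^C$ for $s\le1$. So, for some $C_5\ge1$,
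$$
\mu_t\ge f:=k^{-C_5}\1_{[\rho/4,\rho]} .
$$
For $y\in[3/4,5/4]$, let $n=\lceil4y/(3\rho)\rceil$. Then $n\le4k^{3/2}$ and $y/n\in[3\rho/8,3\rho/4]$. If $n$ numbers add up to $y$, and $n-1$ of them lie within $\rho/(8n)$ of $y/n$, then all of them lie in $[\rho/4,\rho]$. Hence, by \eqref{cp},
$$
q_f(y)\ge\frac{k^{-C_5n}}{e\,n!}\Big(\frac\rho{4n}\Big)^{n-1}\ge\exp(-Ck^{3/2}\log k).
$$
Let $X'$ have law $P_{\mu_t-f}$. Its mean is within $1/k$ of $t\phi'(1)$, and its variance is at most $k^{-2}$. So for large $k$, $x_t(1)-X'\in[3/4,5/4]$ with probability at least $1/2$. By \eqref{conv}, \eqref{up} and \eqref{c2},
$$
\tfrac12\exp(-Ck^{3/2}\log k)\le q_t(x_t(1))\le C\big(\omega(1)+e^{-2k^2}\big).
$$
This gives $\omega(1)>2e^{-k^2}$ for large $k$.

Finally, for any $r$ we have $V(r)>0$, so $\omega(\rho)>0$ for some $\rho\le r$. Taking $k$ large, we get $\omega(r)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}
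It remains to derive {\bf (F)}. We first show that
\begin{equation}\label{one}
\omega(s)\ge c\,\omega(r)\qquad\text{whenever }\ |\log(s/r)|\le c/\ell(r).
\end{equation}
Let $r=1$ and $\ell=\ell(1)$, so that $\omega(1)=(e^{\ell^2}-e)^{-1}\ge e^{-\ell^2}$. Let $\ell_0\ge k_0$ be a constant large enough for Case 1 below.

\smallskip
(Case 1): $\ell>\ell_0$. Then $\omega(1)\le2e^{-\ell^2}$. Put $\delta=\ell^{-3/2}$. By Lemma \ref{l:upw} with $k=\ell$, we have $\omega<1/\ell$ on $[\delta,1]$. Hence
$$
V(\delta)\ge V(1)\exp\Big(-\frac{3\log\ell}{2\ell}\Big)\ge\frac{V(1)}2 .
$$
Choose $t$ so that $N=c_2/\ell^2$. Then $\int s^2\mu_t^{\le\delta}\asymp\ell^{-2}$. So for a small constant $c_4$ and $z:=c_4/\ell$, this integral is at least $C_2z^2$. For large $\ell_0$, we have $\delta\le z\le1/4$, and \eqref{spread} holds. By Lemma \ref{l:creep} and \eqref{c2}, $\omega\ge c\,\omega(1)$ on $[1-z,1]$.

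It follows that $\mu_t\ge f:=a\1_{[1-z,1]}$ with $a=cN\omega(1)\le1$. Let $s\in[1,1+z]$ and $x=x_t(s)$, and let $X'$ have law $P_{\mu_t-f}$. By \eqref{conv} and \eqref{cp},
$$
q_t(x)\ge e^{-1}a\,\P\big(X'\in[x-1,x-1+z]\big).
$$
We claim that this probability is at least $c$. By \eqref{up}, $|x-1-\E X'|\le Cz$. Write $X'$ as an independent sum $X_1+X_2$, where $X_1$ has L\'evy density $\mu_t^{\le\delta}$. By Chebyshev's inequality, $|X_2-\E X_2|\le2\sqrt N\le Cz$ with probability at least $3/4$. The variance of $X_1$ is comparable to $z^2$, and the standardized $X_1$ has characteristic function $\exp(-\xi^2/2+O(|\xi|^3\delta/z))$. So it converges to the standard normal law, uniformly as $\ell\to\infty$. For large $\ell_0$, it follows that $X_1$ lies with probability at least $c$ in any given interval of length $z$ within distance $Cz$ of its mean. This proves the claim.

Now \eqref{up} and \eqref{c2} give $\omega(1)\le C(\omega(s)+e^{-2\ell^2})$. Since $\omega(1)\ge e^{-\ell^2}$, we get $\omega(s)\ge c\,\omega(1)$ for large $\ell_0$.

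\smallskip
(Case 2): $\ell\le\ell_0$. Then $e^{-\ell_0^2}\le\omega(1)\le C$. Lemma \ref{l:down} gives $\omega\ge c$ on $[1/4,1]$. Lemma \ref{l:upw}, with $\rho=1$ and $k=e^{\ell_0^2}$, gives $\omega\ge c$ on $[1,2]$. This completes the proof of \eqref{one}.

\smallskip
Each step of the form \eqref{one} increases $\ell^2$ by at most a constant. So $n$ such steps, starting from $r$, can cover any logarithmic distance up to $cn(\ell(r)^2+Cn)^{-1/2}$. This exceeds $1/\ell(r)$ for some $n$ independent of $r$. Hence
$$
\omega(s)\ge c\,\omega(r)\qquad\text{whenever }\ |\log(s/r)|\le1/\ell(r).
$$
If such a pair satisfies $\omega(s)\ge\omega(r)$, then $\ell(s)\le\ell(r)$. We may then exchange $s$ and $r$, which gives $\omega(r)\ge c\,\omega(s)$. So $\omega(s)\asymp\omega(r)$ for all such pairs. Since $V(s)/s^3\asymp V(r)/r^3$ by Lemma \ref{l:doub}, condition {\bf (F)} follows. \qed

\section{Examples}\label{s:ex}

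\subsection{Polynomial decay of critical order}
Let $\nu$ be doubling, with $\nu(s)=s^{-3}$ for $s\ge1$. By \eqref{right}, for $y\ge2$ and $y^2\ge t(V(1)+\log y)$,
$$
p\Big(t,\ t\phi'(0)+y-\frac ty\Big)\asymp\frac t{y^3}+\frac1{\sqrt{t\log y}}\exp\Big(-\frac{y^2}{2t(V(1)+\log y)}\Big).
$$
For this tail, the large time estimate in \cite[Section 4.1]{CK} has the factor $\exp(-cy^2/(t\log(1+t)))$, with unspecified constants $c$ in the two bounds. When $y^2$ is a small multiple of $t\log t\log\log t$, two different values of $c$ give bounds whose ratio is a power of $\log t$.

\subsection{L\'evy densities of order zero}
Let $\nu$ be doubling, with $\nu(s)=s^{-1}(\log(e/s))^\beta$ on $(0,1]$ for some $\beta\in\R$. Condition {\bf (E)} fails for $\beta<0$, and $S$ is compound Poisson for $\beta<-1$. For $y\le1$, we have $\int_0^ys\nu(s)ds\asymp y^2\nu(y)$ and $V(y)\asymp y^3\nu(y)$. Suppose that $x\le1$ and that $tx\nu(x)$ is below a small constant. Then the solution $y$ of $y+t\int_0^ys\nu(s)ds=x$ lies in $[x/2,x]$, and $tV(y)\le y^2$. Since $g(u)\le Cu$, \eqref{right} gives
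$$
p(t,x)\asymp t\nu(x)e^{-tw(x)} .
$$
Formulas of this type were found for isotropic unimodal processes in \cite{GRT}. All other pairs $(t,x)$ are covered by \eqref{main}.

The geometric stable subordinator, $\phi(\lambda)=\log(1+\lambda^\alpha)$ with $0<\alpha<1$, has the doubling density $\nu(s)\asymp s^{-1}\wedge s^{-1-\alpha}$. The two-sided estimates of \cite{CK} apply to it for $t\ge T_1$, with some $T_1>1/\alpha$. By Corollary \ref{c:1}(1), \eqref{main} holds for all $t>0$ with a single pair of constants.

\subsection{Log-normal type tails}
Let $\nu$ be positive and doubling on $(0,e]$, and let $\nu(s)=\exp(-(\log s)^\gamma)$ for $s\ge e$, where $\gamma>1$. Then $V(\infty)<\infty$, and $\ell(r)\sim(\log r)^{\gamma/2}$ as $r\to\infty$. The oscillation of $\log\nu$ on $\{s:|\log(s/r)|\le1/\ell(r)\}$ is therefore of order $(\log r)^{\gamma/2-1}$. By Theorem \ref{t:1}, \eqref{main} holds for all $t,x>0$ if and only if $\gamma\le2$. The same exponent separates two regimes of the big-jump domain for random walks; see \cite{DDS}. For $\gamma>2$, Theorem \ref{t:2}(1) still gives the left tail and the central range. The right tail then needs a different formula, which we do not provide.

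\begin{thebibliography}{99}

\bibitem{AST} G. Ascione, M. Savov and B. Toaldo, Regularity and asymptotics of densities of inverse subordinators. arXiv:2303.13890.

\bibitem{BKKL} J. Bae, J. Kang, P. Kim and J. Lee, Heat kernel estimates for symmetric jump processes with mixed polynomial growths. arXiv:1804.06918.

\bibitem{BBY} Q. Berger, M. Birkner and L. Yuan, Collective vs.\ individual behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump phenomenon. arXiv:2303.12505.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Density and tails of unimodal convolution semigroups. arXiv:1305.0976.

\bibitem{CKKW} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Time fractional Poisson equations: representations and estimates. arXiv:1812.04902.

\bibitem{CK} S. Cho and P. Kim, Estimates on transition densities of subordinators with jumping density decaying in mixed polynomial orders. arXiv:1912.10565.

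\bibitem{DDS} D. Denisov, A. B. Dieker and V. Shneer, Large deviations for random walks under subexponentiality: the big-jump domain. \emph{Ann. Probab.} 36 (2008), 1946--1991.

\bibitem{GLT} T. Grzywny, \L. Le\.zaj and B. Trojan, Transition densities of subordinators of positive order. arXiv:1812.06793.

\bibitem{GRT} T. Grzywny, M. Ryznar and B. Trojan, Asymptotic behaviour and estimates of slowly varying convolution semigroups. arXiv:1606.04178.

\bibitem{JP} N. C. Jain and W. E. Pruitt, Lower tail probability estimates for subordinators and nondecreasing random walks. \emph{Ann. Probab.} 15 (1987), 75--101.

\bibitem{Le} \L. Le\.zaj, Transition densities of spectrally positive L\'evy processes. arXiv:2006.16398.

\bibitem{Mo} A. A. Mogulskii, An integro-local theorem applicable on the whole half-axis to the sums of random variables with regularly varying distributions. \emph{Siberian Math. J.} 49 (2008), no.~4.

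\bibitem{Na} S. V. Nagaev, Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7 (1979), 745--789.

\bibitem{Ro} L. V. Rozovskii, Probabilities of large deviations of sums of independent random variables with common distribution function in the domain of attraction of the normal law. \emph{Theory Probab. Appl.} 34 (1990), 625--644.

\bibitem{SvH} F. W. Steutel and K. van Harn, \emph{Infinite Divisibility of Probability Distributions on the Real Line}. Marcel Dekker, 2004.

\bibitem{WX} H. Wu and W. Xu, Uniform local asymptotics for L\'evy processes with subexponential jumps. arXiv:2608.11637.

\end{thebibliography}

\end{document}
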